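# Plane curves of large degree attaining the Stöhr–Voloch bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the plane curves of degree $d$ over a prime field $\mathbb F_p$ that attain the Stöhr–Voloch bound when $\frac23(p+2)<d\le p-95$. They are the curves of Rodríguez Villegas, Voloch and Zagier. For all other curves in this range we lower the bound by a term linear in $p$.

## 1. Introduction

Let $C$ be a plane curve of degree $d$ over $\mathbb F_q$ containing no $\mathbb F_q$-line, and let $N_q(C)$ be its number of rational points. Sziklai [10] conjectured that $N_q(C)\le(d-1)q+1$. Homma and Kim proved this apart from one quartic over $\mathbb F_4$, first for nonsingular curves [4] and then in general [5].

In [4] they also listed the degrees in which a nonsingular curve can reach this bound. Over a prime field their list has no entry between $3$ and $p-2$, because there the Stöhr–Voloch bound [9]

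$$N_p(C)\le \tfrac12 d(d+p-1) \tag{1}$$

is smaller. For these degrees, the question of extremal curves is therefore a question about (1).

Rodríguez Villegas, Voloch and Zagier [8] found curves attaining (1). For $p-1=mn$ with $m\ge3$, these are

$$\sum_{i+j+l=m-2}X^{ni}Y^{nj}Z^{nl}=0, \tag{2}$$

of degree $p-1-2n$. Carlin and Voloch [2] extended (1) to reducible curves and showed that a curve attaining it is absolutely irreducible. Our main result is a converse to the construction (2).

**Theorem 1.** *Let $C$ be a plane curve of degree $d$ over $\mathbb F_p$ containing no $\mathbb F_p$-line, where $\frac23(p+2)<d\le p-95$. If $C$ is not projectively equivalent over $\mathbb F_p$ to a curve* (2)*, then*

$$N_p(C)\le \tfrac12 d(d+p-1)-\tfrac14(2d-p-3). \tag{3}$$

Here $C$ may be singular or reducible. In this range, (1) is thus attained exactly when $d=p-1-2n$ with $n\mid p-1$, and the extremal curve is unique up to projective equivalence.

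For the degrees closest to $p$ we need some terminology. Write $\mathbf x=(X,Y,Z)$ and $\mathbf x^p=(X^p,Y^p,Z^p)$. A *vector field of degree $e$* is a triple $\theta$ of forms of degree $e$, which we also view as a derivation. Put

$$T_\theta=\det(\mathbf x,\theta,\mathbf x^p),\qquad I_\theta=\det(\mathbf x,\theta,\theta(\theta)),$$

where $\theta(\theta)$ is computed entry by entry. Adding a multiple of $\mathbf x$ to $\theta$ changes neither form. A line $a=0$ is *invariant* if $a\mid\theta(a)$. We call $\theta$ *convex* if $\mathbf x\times\theta$ has coprime entries and $I_\theta$ is a product of $3e$ distinct invariant lines.

**Theorem 2.** *Let $\frac23(p+2)<d\le p-2$, and let $C$ be a curve of degree $d$ over $\mathbb F_p$ containing no $\mathbb F_p$-line. Then* (3) *fails if and only if $d=p+1-2e$ and $C$ has equation $T_\theta/I_\theta=0$, where $\theta$ is a convex vector field of degree $e$ over $\mathbb F_p$ whose $3e$ lines are rational. Such a curve is nonsingular and attains* (1)*. Its rational points are exactly those off the $3e$ lines.*

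Over $\mathbb C$, convex vector fields are the reduced convex foliations of Marín and Pereira [6]. Bedrouni and Marín studied them in small degree [1]. The nondegeneracy in Proposition 2.3 is known in that setting, and the use of the homogeneous part of a foliation along an invariant line comes from their work. The $3e$ lines have the incidence property considered by Hirzebruch (see [7]). The "centre" of a line in Section 3 imitates the normal vector of a mirror, as in [3].

We do not classify the extremal curves with $d\le\frac23(p+2)$. For $p-95<d\le p-2$ we obtain Theorem 2 but no explicit list. Section 4 shows that curves other than (2) occur there.

## 2. Reduction to vector fields

Let $F=0$ be an equation of $C$, where $C$ contains no $\mathbb F_p$-line and $\frac23(p+2)<d\le p-2$. Put

$$k=p-d,\qquad D=X^p\partial_X+Y^p\partial_Y+Z^p\partial_Z,\qquad \mu=\mathbf x\times\mathbf x^p .$$

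The lower bound on $d$ says that $2k+4<d$. Theorem 2 follows from four statements.

**Proposition 2.1.** *If* (3) *fails, then $C$ is nonsingular and attains* (1)*. Moreover, there is a symmetric matrix $\Omega$ of forms of degree $k+3$ over $\mathbb F_p$, vanishing at no point of $C$, such that*

$$\mu\mu^{\mathsf T}\equiv DF\cdot\Omega \pmod F. \tag{4}$$

**Proposition 2.2.** *If* (3) *fails, then $k=2e-1$ and $F$ is a constant multiple of $T_\theta/I_\theta$, where $\theta$ is a convex vector field of degree $e$ over $\mathbb F_p$ with rational lines.*

Call the zeros of $\mathbf x\times\theta$ the *vertices* of $\theta$. For a vertex $P$ of a convex field, let $j(P)$ be the number of lines of $I_\theta$ through $P$.

**Proposition 2.3.** *Let $\theta$ be convex of degree $e$, and let $P$ be a vertex. Then $j(P)\ge2$, and the linear part of $\theta$ at $P$ is invertible. It has distinct eigenvalues if $j(P)=2$ and is scalar if $j(P)\ge3$. There are $e^2+e+1$ vertices, and each invariant line carries $e+1$ of them.*

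**Proposition 2.4.** *Let $\theta$ be a convex vector field over $\mathbb F_p$ with rational lines and degree $e\le(p-1)/2$. Then the curve $T_\theta/I_\theta=0$ contains no $\mathbb F_p$-line and attains* (1)*. Its rational points are those with $I_\theta\ne0$.*

The proofs use two observations.

**(a)** *An irreducible form $\Psi$ over $\overline{\mathbb F}_p$ of degree less than $p$ with $\Psi\mid D\Psi$ defines an $\mathbb F_p$-line.*

In affine coordinates with $x$ separating, the hypothesis reads $y^p-y=y'(x^p-x)$. Differentiation gives $y''=0$, so $y=\alpha^px+\beta^p$ in the function field. A general tangent then has contact of order at least $p$, so the curve is a line. This line is stable under Frobenius, hence rational.

**(b)** *Every invariant line divides $I_\theta$. If $e<p$ and $\mathbf x\times\theta$ has coprime entries, then an $\mathbb F_p$-line divides $T_\theta$ if and only if it is invariant, and it then divides $T_\theta$ exactly once.*

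Take the line to be $Z=0$. On it, $T_\theta$ equals $\pm(XY^p-X^pY)$ times the third entry of $\theta$. If the line is invariant, we may arrange $\theta=(A,B,0)$, and then

$$I_\theta=Z\,(A\,\theta(B)-B\,\theta(A)),\qquad T_\theta=Z(AY^p-BX^p)+Z^p(XB-YA).$$

If $Z^2\mid T_\theta$, then $e<p$ forces $Z\mid A$ and $Z\mid B$, contrary to coprimality.

*Proof of Proposition 2.1.* Suppose first that $F$ is squarefree. By (a), $F$ and $DF$ are coprime, so they define a finite scheme $W$ of length $d(d+p-1)$.

Let $\mathfrak a\subset\mathcal O_W$ be the ideal generated by the entries of $\mu\mu^{\mathsf T}$. In the plane, these entries generate $\mathfrak m_P^2$ at a rational point $P$ and the unit ideal at every other point. At a rational point of $C$, Euler's identity gives $DF\equiv(d-1)F \pmod{\mathfrak m_P^2}$. Hence $\mathcal O_{W,P}/\mathfrak a$ has length at least $2$ there, and

$$\operatorname{length}\mathfrak a\le\delta:=d(d+p-1)-2N_p(C).$$

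This proves (1) in every degree less than $p$. If $F$ had a repeated factor, its radical would have degree at most $d-2$, and (1) for the radical would imply (3). So $F$ is indeed squarefree. The failure of (3) means that

$$2\delta+k+3<d. \tag{5}$$

We can choose two coprime forms $A_1,A_2$ of degree $\delta$ over $\overline{\mathbb F}_p$ that annihilate $\mathfrak a$. For each of them, take as many general lines through each point $P$ as the length of $\mathfrak a_P$, and add further general lines to reach degree $\delta$. Max Noether's theorem gives symmetric matrices $\Omega_i$ of forms of degree $\delta+k+3$ with

$$A_i\,\mu\mu^{\mathsf T}\equiv DF\cdot\Omega_i\pmod F .$$

Thus $F$ divides $A_2\Omega_1-A_1\Omega_2$, which is zero by (5). It follows that $\Omega_i=A_i\Omega$ for a matrix $\Omega$ satisfying (4). Since $k+3<d$, this matrix is unique, so it is defined over $\mathbb F_p$.

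By (4) we have $\mathfrak a=0$. So every point $P$ of $W$ is rational, and $\mathfrak m_P^2\subset(F,DF)$. A singular point of $C$ would lie on $W$, and there $F$ and $DF$ would generate $\mathfrak m_P^2$. This is impossible, because $\mathfrak m_P^2$ needs three generators.

Therefore $C$ is nonsingular, and $DF$ cuts out on $C$ twice the sum of its rational points. This gives equality in (1). The entries of $\mu\mu^{\mathsf T}$ have the same divisor of common zeros, so $\Omega$ vanishes nowhere on $C$. ∎

*Proof of Proposition 2.2.* By (4), the entries of $\Omega\mathbf x$ vanish on $C$. Their degree is $k+4<d$, so $\Omega\mathbf x=0$. Hence the adjugate of $\Omega$ is $\Delta\,\mathbf x\mathbf x^{\mathsf T}$ for a form $\Delta$ of degree $2k+4$. As $\Omega$ has rank one on $C$, we have $F\mid\Delta$, and therefore $\Delta=0$.

Consequently $\Omega=c\,\omega\omega^{\mathsf T}$, where $\omega$ is a triple of coprime forms and $c$ is a form, all over $\mathbb F_p$. Since $c$ has no zero on $C$, it is a constant. From $\omega\cdot\mathbf x=0$ we get $\omega=\mathbf x\times\theta$, and the degree $e$ of $\theta$ satisfies $k=2e-1$.

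In the fraction field of $\mathbb F_p[X,Y,Z]/(F)$, relation (4) gives $\mu=M\omega$ with $M^2=c\,DF\ne0$. So $\mathbf x^p-M\theta$ is a multiple of $\mathbf x$ there. It follows that, on $C$,

$$T_\theta=0,\qquad DF=M\,\theta(F),\qquad c\,\theta(F)=M.$$

The form $T_\theta=\omega\cdot\mathbf x^p$ is nonzero, because $X^p,Y^p,Z^p$ have no syzygy of degree $e+1<p$. Write $T_\theta=FG$, where $\deg G=3e$. On $C$ we have

$$G\,\theta(F)=\theta(T_\theta)=\det(\mathbf x,\theta(\theta),\mathbf x^p)=-M I_\theta .$$

Thus $G\equiv-cI_\theta \pmod F$. Since $3e<d$, we obtain $G=-cI_\theta$.

Let $\Psi$ be an irreducible factor of $G$ over $\overline{\mathbb F}_p$, and localize at $(\Psi)$. Choose a constant vector $v$ such that $\mathbf x,\theta,v$ is a basis, and write $\theta(\theta)=\alpha\mathbf x+\beta\theta+\gamma v$. Then $\gamma$ is a unit times $G$, so

$$\theta(T_\theta)=\beta T_\theta+\gamma\det(\mathbf x,v,\mathbf x^p)\in(G).$$

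Here $F$ is a unit, and the multiplicity of $\Psi$ in $G$ is less than $p$. Hence $\Psi\mid\theta(\Psi)$.

The general tangent of $\Psi=0$ is therefore spanned by $\mathbf x$ and $\theta$. It contains $\mathbf x^p$ because $\Psi\mid T_\theta$. By (a), $\Psi$ is an $\mathbb F_p$-line, and by (b) it is a simple factor of $G$. ∎

*Proof of Proposition 2.3.* Take $P$ as the origin of an affine chart. Let $\vartheta$ be the induced affine vector field and put $R=(x,y)$. Writing $\wedge$ for the determinant of two plane vectors, we have $I_\theta=\pm\,\vartheta\wedge\vartheta(\vartheta)$ in this chart.

Let $\nu\ge1$ be the order of $\vartheta$ at $P$, and let $\tau+1$ be the order of $R\wedge\vartheta$. Then $\vartheta=hR+\eta$ with $\operatorname{ord}h\ge\nu-1$ and $\operatorname{ord}\eta=\tau$. Both terms on the right of

$$\vartheta\wedge\vartheta(\vartheta)=\vartheta(h)\;\vartheta\wedge R+\vartheta\wedge\vartheta(\eta)$$

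have order at least $2\nu+\tau-1$. On the other hand, each invariant line through $P$ divides $R\wedge\vartheta$. Hence

$$2\nu+\tau-1\le j(P)\le\tau+1 .$$

So $\nu=1$ and $j(P)=\tau+1\ge2$. In particular, the initial form of $R\wedge\vartheta$ is the product of the lines through $P$.

If $\tau\ge2$, the linear part $L$ is a nonzero scalar. If $\tau=1$, the initial form of $I_\theta$ is $\pm\det L\cdot(R\wedge LR)$, and it is a product of two distinct lines. Then $L$ is invertible with distinct eigenvalues.

All vertices are therefore simple zeros, both in the plane and on each invariant line. Their numbers are $c_2(T_{\mathbb P^2}(e-1))=e^2+e+1$ and $\deg T_{\mathbb P^1}(e-1)=e+1$, respectively. ∎

Two invariant lines always meet at a vertex. Summing over all vertices, we thus have

$$\sum_P1=e^2+e+1,\qquad\sum_Pj(P)=3e(e+1),\qquad\sum_Pj(P)(j(P)-1)=3e(3e-1). \tag{6}$$

*Proof of Proposition 2.4.* By (b), $T_\theta/I_\theta$ is a form of degree $d=p+1-2e$ with no rational linear factor. It vanishes at every rational point off the $3e$ lines. By (6), the number of such points is

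$$p^2+p+1-3e(p+1)+\sum_P(j(P)-1)=(p-e)(p+1-2e)=\tfrac12d(d+p-1).$$

By (1) the curve has no other rational points. ∎

## 3. The case $d\le p-95$

In this case $e\ge48$, and Theorem 1 will follow from the next result.

**Theorem 3.1.** *Let $\theta$ be a convex vector field over $\mathbb F_p$ with rational lines and degree $e$, where $48\le e<p/3$. Then $e-1$ divides $p-1$. In suitable coordinates over $\mathbb F_p$ we have $\theta=(X^e,Y^e,Z^e)$, up to a constant factor and a multiple of $\mathbf x$.*

**Setup 3.2.** In this section $\theta$ is convex of degree $e$ with $2\le e<p/3$. The letters $a,b,c$ denote lines of $I_\theta$, or linear forms defining them.

A vertex with $j(P)=2$ is a *node*, and $t$ is the number of nodes. Two lines meeting at a node are *partners*, and $\sigma(a)$ is the number of nodes on $a$.

For a vertex $P$, let $P^\perp$ be the line defined by the form $\sum_{c\not\ni P}c/c(P)$. This form takes the value $3e-j(P)\ne0$ at $P$, so $P\notin P^\perp$.

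**Lemma 3.3.** *Under Setup 3.2, the following hold.*

1. $\sum_{j(P)\ge4}(j(P)-3)=t-3$.
2. $\sum_P(j(P)-2)(j(P)-3)=3(e-1)(e-2)$.
3. *For each line $a$, $\sum_{P\in a}(j(P)-1)=3e-1$ and $\sum_{P\in a}(j(P)-2)=2e-2$.*
4. *For each vertex $P$, $0\le j(P)\,(e+1-j(P))\le t$.*

*Proof.* Items 1 and 2 follow from (6). Item 3 counts the other $3e-1$ lines at the $e+1$ vertices of $a$.

For item 4, put $j=j(P)$. Exactly $e(e+1-j)$ vertices lie on no line through $P$. Each of the other $3e-j$ lines carries $e+1-j$ of them. So the sum of $3-j(Q)$ over these vertices $Q$ equals $j(e+1-j)$. Only nodes contribute positively to this sum, and each contributes $1$. ∎

**Lemma 3.4.** *Each line $a$ has a "centre" $\rho(a)\notin a$ with the following property. Take coordinates with $a=\{Z=0\}$ and $\rho(a)=(0,0,1)$, and arrange $\theta=(A,B,0)$. Then*

$$(A,B)=\theta_e+Z^\kappa\theta_{e-\kappa}+Z^{\kappa+1}\theta_{e-\kappa-1}+\cdots,\qquad\kappa\ge2,\quad\theta_{e-\kappa}\ne0,$$

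*where $\theta_i$ is a pair of forms of degree $i$ in $X,Y$. Moreover:*

1. *For every vertex $P\in a$, the sum $\sum_{c\ni P,\,c\ne a}c(\rho(a))/c$ vanishes on $a$. Consequently $\rho(a)\in P^\perp$, and every partner of $a$ passes through $\rho(a)$.*
2. *Every vertex of $a$ other than a node has $j(P)\ge\kappa+1$. If $r$ is the number of these vertices, then $\kappa(r-1)\ge e-1$.*

*Proof.* Begin with any coordinates in which $a=\{Z=0\}$. Write $(A,B)=\sum_i Z^i\theta_{e-i}$ with $\theta_i=(A_i,B_i)$, and put $u=(X,Y)$.

The vertices on $a$ are the simple zeros of $u\wedge\theta_e$. The forms $A_e$ and $B_e$ are coprime, because at a common zero the eigenvalue transverse to $a$ would vanish.

Let $J$ be the Jacobian matrix of $\theta_e$ and put $\Pi=\det J$. Since $Ju=e\,\theta_e$, we have

$$(I_\theta/Z)|_{Z=0}=\theta_e\wedge J\theta_e=e^{-1}\,\Pi\cdot(u\wedge\theta_e).$$

So $\Pi$ vanishes to order exactly $j(P)-2$ at each vertex $P\in a$, and nowhere else.

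Suppose $P=(1,0,0)$. The other lines through $P$ have the form $Y-\lambda Z$, and each of them divides $B$. Therefore

$$\operatorname{ord}_PB_{e-i}\ge j(P)-1-i,\qquad\operatorname{ord}_P(\theta_e\wedge\theta_{e-i})\ge j(P)-1-i. \tag{7}$$

Taking $i=1$ at every vertex of $a$, we see that $\theta_e\wedge\theta_{e-1}$ is $\Pi$ times a linear form.

The substitution $u\mapsto u+Zv$ adds $Jv$ to $\theta_{e-1}$, so it adds $e^{-1}\Pi\cdot(u\wedge v)$ to $\theta_e\wedge\theta_{e-1}$. Hence one choice of $v$ makes $\theta_e\wedge\theta_{e-1}=0$. Then $\theta_{e-1}=0$, because $A_e$ and $B_e$ are coprime. We take $\rho(a)$ to be the resulting point $(0,0,1)$. Some lower term $\theta_{e-\kappa}$ is nonzero, since otherwise $\rho(a)$ would be a vertex with zero linear part.

Write the other lines through a vertex $P\in a$ as $\ell_P(u)-\lambda Z$, and let $s_i(P)$ be the sum of the $i$-th powers of these $\lambda$. The form $I_\theta/Z$ has no terms in $Z,\dots,Z^{\kappa-1}$. Its logarithmic derivative in $Z$ therefore gives $\sum_Ps_i(P)/\ell_P^{\,i}=0$ for $1\le i<\kappa$. The poles are distinct, so

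$$s_i(P)=0\qquad(1\le i<\kappa).$$

The case $i=1$ is the first assertion of item 1. At a node, it says that the partner contains $\rho(a)$. Summing it over the vertices of $a$ other than $P$ and evaluating at $P$ gives $\rho(a)\in P^\perp$.

If $j(P)\le\kappa$, Newton's identities force all $j(P)-1$ values $\lambda$ to vanish. They are distinct, so $P$ is a node.

Finally, $\theta_e\wedge\theta_{e-\kappa}$ is a nonzero form of degree $2e-\kappa$. It vanishes at each node, since $Y\mid B$ when the node is $(1,0,0)$. With (7) and Lemma 3.3(3), this gives $2e-\kappa\ge3e-1-\kappa r$. ∎

**Lemma 3.5.** *Let $\mathcal B$ be a set of $v\ge4$ lines through a vertex $P$, all having the same centre. Let $\mathcal B'$ consist of those members that have a node off $P^\perp$.*

1. *Every $b\in\mathcal B'$ has $\sigma(b)\ge v$.*
2. *For any set $\mathcal A$ of $v$ lines, at most $(v+1)/2$ members of $\mathcal B'$ have $\mathcal A$ as their set of partners.*

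*Proof.* Choose affine coordinates with origin $P$ and with $P^\perp$ at infinity. By Lemma 3.4, the centres of all lines through $P$ lie at infinity. We take the common centre of $\mathcal B$ to be the vertical direction.

Put $j=j(P)\ge4$, and let $f$ be the initial form of $R\wedge\vartheta$, a product of the $j$ lines through $P$. After scaling $\vartheta$, we can write

$$\vartheta=(U,V)=(1+h_1+\dots+h_{j-2})R+j^{-1}(-f_y,f_x)+O(j).$$

Here $h_i$ is a form of degree $i$, and $O(j)$ denotes terms of degree at least $j$.

Let $b$ be any line through $P$. Let $w$ be the direction of its centre, and let $\xi$ be a nonzero linear form in $x,y$ with $\xi(w)=0$. The inequality $\kappa\ge2$ gives $\partial_w(\xi(\vartheta))=0$ on $b$, and Lemma 3.4(1) gives $\partial_w^2f=0$ on $b$. Since $\xi(-f_y,f_x)$ is proportional to $\partial_wf$, we obtain

$$\partial_wh_i=0\ \text{ on } b\qquad(1\le i\le j-2). \tag{8}$$

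The nonzero polynomial $f_{yy}(1,y)$ vanishes at the slopes of the $v$ lines of $\mathcal B$, so $v\le j-2$. It cannot vanish at all roots of $f(1,y)$. Hence some non-vertical line through $P$ has a non-vertical centre.

For $1\le i\le v$, applying (8) to the lines of $\mathcal B$ shows that $h_i$ is a multiple of $x^i$. Applying (8) to the line just found then gives $h_i=0$. Thus

$$\vartheta=R+j^{-1}(-f_y,f_x)+O(v+2). \tag{9}$$

Now let $b\in\mathcal B'$ be the line $y=mx$, and put

$$\beta(x)=U(x,mx),\qquad\gamma(x)=(V_y-mU_y)(x,mx),\qquad\varphi=\frac{\gamma-\beta'}{\beta}.$$

At a finite vertex of $b$, the eigenvalues of the linear part are $\beta'$ and $\gamma$. By Proposition 2.3, the finite poles of $\varphi$ are simple and lie exactly at the finite nodes $x_1,\dots,x_s$ of $b$. Here $s\ge1$.

We next examine the point $Q$ of $b$ at infinity. Use homogeneous coordinates in which $b=\{Z=0\}$, $x=X/Y$ and $\theta=(A,B,0)$. Then

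$$\beta=A_e(x,1)-xB_e(x,1),\qquad\gamma=-B_e(x,1).$$

If $Q$ is not a vertex, then $\deg\beta=e+1$ and $\gamma/\beta\sim1/x$. If $Q$ is a vertex, then $\deg\beta=e$, and $\deg\gamma\le e+1-j(Q)$ by (7). In all cases $\varphi$ vanishes at infinity, and $\varphi\sim-e/x$ unless $Q$ is a node. Hence

$$\varphi=\frac{g(x)}{(x-x_1)\cdots(x-x_s)},\qquad g\ne0,\quad\deg g\le s-1 .$$

At the origin we use (9), together with $f_{yy}(1,m)=0$ and Euler's identity for $f_y$. They give

$$\varphi=\frac{2(j-1)}{j}\,f_y(1,m)\,x^{j-3}+O(x^v).$$

As $j-3\ge v-1$, the polynomial $g$ is divisible by $x^{v-1}$. So $s\ge v$, which proves item 1.

Suppose that $\mathcal A$ is the set of partners of $b$. Then $s=v$, the point $Q$ is not a node, and $g=-e\,x^{v-1}$. Comparing coefficients of $x^{v-1}$ gives $j=v+2$ and

$$\frac{2(j-1)}{j}\,f_y(1,m)=\frac{-e}{\prod_l(-x_l)} .$$

The partners of $b$ pass through its centre, so they are the vertical lines $x=x_l$. The right side therefore depends only on $\mathcal A$.

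So the slopes of all such lines $b$ are multiple roots of a single polynomial $f_y(1,y)-\text{const}$. This polynomial is nonconstant and has degree at most $v+1$. Item 2 follows. ∎

*Proof of Theorem 3.1.*

**Step I.** *If $\sigma(a)\ge4$, then $\rho(a)$ is a vertex and $a=\rho(a)^\perp$.*

The partners of $a$ pass through $\rho(a)$, so it is a vertex. Call $a$ *bad* if $\sigma(a)\ge4$ and $a\ne\rho(a)^\perp$. By Lemma 3.4(1), all partners of a bad line $a$ have the same centre, namely $a\cap\rho(a)^\perp$.

Suppose bad lines exist, and choose one with $v=\sigma(a)$ maximal. Put $P=\rho(a)$ and $z=a\cap P^\perp$. Let $b$ be a partner of $a$. Since $z=\rho(b)\notin b$, the node $a\cap b$ is off $P^\perp$. Lemma 3.5(1) then gives $\sigma(b)\ge v$. In particular, $z$ is a vertex.

At least $v-1$ partners $b$ of $a$ differ from $z^\perp$. They are bad, so each has $\sigma(b)=v$. The partners of such a $b$ pass through $z$ and share a centre. This centre is $P$, because $a$ is one of them.

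Let $\mathcal A$ be the set of all lines through $z$ with centre $P$. We have just seen that $|\mathcal A|\ge v$. The line $a\in\mathcal A$ differs from $z^\perp$, so it has a node off $z^\perp$. Lemma 3.5(1), applied at $z$, gives $v=\sigma(a)\ge|\mathcal A|$.

Thus $|\mathcal A|=v$, and $\mathcal A$ is the set of partners of each of these $v-1$ lines $b$. Lemma 3.5(2) gives $v-1\le(v+1)/2$, contrary to $v\ge4$.

**Step II.** *We have $t\le9e-3$.*

By Step I, distinct lines with $\sigma(a)\ge4$ have distinct centres, and $j(\rho(a))\ge\sigma(a)$. Lemma 3.3(1) therefore gives

$$2t=\sum_a\sigma(a)\le9e+\sum_{j(P)\ge4}(j(P)-3)=9e+t-3 .$$

**Step III.** *Some line $a$ carries two vertices with $j\ge e-10$.*

Since $12(e-11)>9e-3$, Lemma 3.3(4) shows that every vertex satisfies either $j\le11$ or $e-10\le j\le e+1$.

Consider the sum in Lemma 3.3(2). The vertices of the first kind contribute at most $9(t-3)\le81e-54$ in total. Each vertex of the second kind contributes at most $(e-1)(e-2)$. As $81e-54<2(e-1)(e-2)$, there are at least two vertices $P,P'$ of the second kind.

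Let $\ell$ be an equation of the line $PP'$. The restriction of $\theta(\ell)$ to this line is a binary form of degree $e$. It vanishes to order at least $j(P)-1$ at $P$, because $R\wedge\vartheta$ has order $j(P)$ there, and likewise at $P'$. Since $2(e-11)>e$, the restriction is zero. So $PP'$ is invariant, and by (b) it is a line $a$ of $I_\theta$.

**Step IV.** *All other vertices of $a$ are nodes.*

Let $\kappa$ and $r$ be as in Lemma 3.4. By Lemma 3.3(3), the sum of $j-2$ over the vertices of $a$ other than $P,P'$ is at most $2e-2-2(e-12)=22$. Lemma 3.4(2) then gives $(\kappa-1)(r-2)\le22$. If $r\ge3$, we would have

$$e-1\le\kappa(r-1)\le2(\kappa-1)(r-2)+2\le46,$$

which is false. So $r=2$, and $\kappa\ge e-1$. Lemma 3.3(3) now gives $j(P)=j(P')=e+1$.

**Step V.** *Determination of $\theta$.*

The $e-1$ partners of $a$ pass through $\rho(a)$, so $\rho(a)$ is a vertex with scalar linear part. All vertices are intersections of rational lines. We can therefore choose affine coordinates over $\mathbb F_p$ with $a$ at infinity, origin $\rho(a)$, and axes through $P$ and $P'$.

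The field $\vartheta=(U,V)$ has degree $e$, and it has $e$ vertical and $e$ horizontal invariant lines. So $U$ depends only on $x$, and $V$ only on $y$. Since $\kappa\ge e-1$, we have, up to a constant factor,

$$\vartheta=(\lambda x^e-x,\ \lambda' y^e-y).$$

Each entry has $e$ distinct roots in $\mathbb F_p$. Rescaling $x$ and $y$, we may assume $\lambda=\lambda'=1$, and then $e-1\mid p-1$. This is the affine form of $(X^e,Y^e,Z^e)$. ∎

*Proof of Theorem 1.* Suppose that (3) fails. By Proposition 2.2, $C$ has equation $T_\theta/I_\theta=0$, where $2e-1=p-d\ge95$ and $3e<d<p$. By Theorem 3.1 we may take $\theta=(X^e,Y^e,Z^e)$.

Put $n=e-1$ and $m=(p-1)/n$, and write $\mathbf u^i=(X^{ni},Y^{ni},Z^{ni})$. Then

$$T_\theta=XYZ\det(\mathbf u^0,\mathbf u^1,\mathbf u^m),\qquad I_\theta=e\,XYZ\det(\mathbf u^0,\mathbf u^1,\mathbf u^2).$$

The quotient of the two determinants is the complete symmetric polynomial of degree $m-2$ in $X^n,Y^n,Z^n$. This is (2). ∎

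## 4. Examples

**Remark 4.1.** Theorem 1 cannot be extended to all $d\le p-2$. Besides the fields $(X^e,Y^e,Z^e)$, Marín and Pereira [6] list three convex vector fields over $\mathbb C$. Each remains convex modulo all sufficiently large primes. When its lines are rational, Theorem 2 gives a nonsingular curve attaining (1).

- For $e=4$, the field is tangent to the Hesse pencil of cubics, and its lines are the 12 lines of the Hesse arrangement. For large $p\equiv1\pmod3$, we obtain a curve of degree $p-7$ with $(p-7)(p-4)$ points.
- For $e=5$, the lines are the 15 mirrors of the icosahedron. For large $p\equiv\pm1\pmod5$, we obtain a curve of degree $p-9$ with $(p-9)(p-5)$ points.
- For $e=7$, the lines are the 21 lines of the extended Hesse arrangement. For large $p\equiv1\pmod3$, we obtain a curve of degree $p-13$ with $(p-13)(p-7)$ points.

None of these curves is equivalent to (2). The rational points off the curve determine the $3e$ lines, and none of the three arrangements has $e+1$ concurrent lines.

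**Remark 4.2.** The term subtracted in (3) cannot have order larger than $p$ throughout the range of Theorem 2. For $c\in\mathbb F_p\setminus\{0,\pm1\}$, consider the curve

$$\frac{x^p-x}{x^2-x}=c\,\frac{y^p-y}{y^2-y}.$$

It is what remains of $T_\theta$, for $\vartheta=(c(x^2-x),\,y^2-y)$, after the five invariant lines are removed. By (b) it contains no $\mathbb F_p$-line. It has degree $p-2$ and at least $(p-2)^2$ rational points, so it misses (1) by at most $(p-2)/2$.
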